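\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Tp}{\mathrm{T}^{+}}
\newcommand{\Tm}{\mathrm{T}^{-}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\nimp}{\not\Rightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\C}[1]{\textup{\textbf{C#1}}}
\newcommand{\A}[1]{\mathbf{A}_{#1}}
\newcommand{\axiom}[3]{\par\medskip\noindent #1\quad\textsc{#2.}\ #3\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Can We All Mean the Same Thing?\\
\large Joint State-Spaces for Networks of Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerdjikova, Piermont and Quiggin showed that three axioms decide whether a
translation between two complete Boolean languages comes from a joint
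state-space. We characterize the existence of a joint state-space for any number
of agents, any network of translations, and arbitrary Boolean, Heyting or
distributive languages. The characterization is an infinite list of axioms, and
we determine exactly on which finite networks a finite list can replace it. When
everyone talks to everyone, finitely many axioms suffice for four Boolean
languages but not for five, and for two distributive languages but not for
three. For two Heyting languages they suffice if the agents entertain the same
possibilities, but not if awareness may be restricted.
\end{abstract}

\section{Introduction}

Models of differential awareness usually start from a large state-space and then
describe what each agent misses. Guerdjikova, Piermont and Quiggin \cite{GPQ},
henceforth GPQ, work in the opposite direction. Their primitives are two
languages, together with inner and outer translations that approximate each
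statement of one language in the other. Their main theorem (Theorem~4 there)
concerns two complete Boolean languages. It says that three axioms hold exactly
when the translations are the lower and upper approximations of events in some
joint state-space. They close by proposing an extension to Heyting algebras and
distributive lattices.

This paper removes all three restrictions: on the number of agents, on
completeness, and on the logic. It also settles when the resulting theory can
retain the form of GPQ's theorem, a finite list of conditions on the
translations.

To see why a third agent matters, imagine three traders, each of whom grades a
cargo as either premium or ordinary. Let $h_i$ be trader $i$'s statement that the
cargo is premium. Traders 1 and 2 agree that $h_1$ means $h_2$. Traders 2 and 3
agree that $h_2$ means $h_3$. Traders 3 and 1 agree that $h_3$ means $\neg h_1$.
Each pair translates perfectly, yet no assignment of events to the three
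statements honors all three agreements. Here the fault is found by passing a
single statement around the group. In general, finding it takes an argument by
cases, with different agents disposing of different cases.

\subsection{Outline}

Theorem~\ref{thm:general} shows that a joint state-space exists if and only if
inner and outer translations are adjoint and no such argument yields an
implication that the translations have missed. Theorem~\ref{thm:forest} gives
three explicit axioms for two distributive languages. It does the same for two
Heyting languages when the agents entertain the same possibilities and merely
divide them differently, a case we call \emph{coarse}. Theorem~\ref{thm:four}
shows that among $n\le4$ Boolean agents who all talk to each other, arguments of
$n-1$ steps suffice.

Our main result, Theorem~\ref{thm:main}, classifies the finite networks on which
some finite list of first-order axioms characterizes the existence of a joint
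state-space. If all pairs of agents are linked, the largest group for which such
a list exists is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & Boolean & Distributive & Heyting\\ \hline
All translations & 4 & 2 & 1\\
Coarse translations & 4 & 2 & 2
\end{tabular}
\end{center}
Beyond these numbers no finite list exists, even if all languages are assumed
complete. So the extension that GPQ propose is available in finite form for
distributive lattices, but, once restricted awareness is allowed, not for Heyting
algebras with their conditional preserved.

\[\blacklozenge\ \blacklozenge\ \blacklozenge\]

Sections~\ref{sec:prelim} and~\ref{sec:trans} set out the model, and
Section~\ref{sec:arg} defines arguments across languages.
Section~\ref{sec:joint} contains the representation theorems and
Section~\ref{sec:finite} the classification. Section~\ref{sec:lit} discusses
earlier work. All proofs are in Section~\ref{sec:proofs}.

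\section{Preliminaries}\label{sec:prelim}

\subsection{Languages}

We identify equivalent statements. The \emph{language} of agent $i$ is a bounded
distributive lattice $L_i$, whose order $\le$ is implication, with contradiction
$f_i$ and tautology $t_i\ne f_i$. It is \emph{complete} if all its subsets have
suprema; we do not assume this. Languages of different agents are treated as
disjoint. Following GPQ, $L_i^*$ is $L_i$ with a new top element $\ast$, which
stands for everything, including what $i$ cannot conceive of. It is again a
distributive lattice.

We consider three \emph{settings}. The \emph{distributive} setting makes no
further assumption. In the \emph{Boolean} setting every $L_i$ is a Boolean
algebra. In the \emph{Heyting} setting every $L_i$ has a conditional, defined by
$c\le a\to b$ if and only if $c\wedge a\le b$. Negations and conditionals are
always computed in $L_i$, not in $L_i^*$.

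\subsection{Networks}

A \emph{network} is a simple graph $G$, possibly infinite, whose vertices are the
agents. We write $i\sim j$ if $i$ and $j$ are equal or adjacent. As usual, $K_n$
is the complete graph, $K_{2,n}$ is complete bipartite, and $K_{1,1,n}$ is
$K_{2,n}$ with an edge joining the two vertices of the first side. A
\emph{subdivision} of a graph replaces its edges by internally disjoint paths. It
is \emph{proper} if at least one of these paths has more than one edge.

\section{Translation Across a Network}\label{sec:trans}

A \emph{system} on $G$ consists of a language for each agent and, for each
ordered pair of adjacent agents, an inner and an outer translation
$\Tm_{ij},\Tp_{ij}:L_i^*\to L_j^*$. Both $\Tm_{ii}$ and $\Tp_{ii}$ denote the
identity. The system is \emph{coarse} if $\Tp_{ij}t_i=t_j$ for all $i\sim j$.

The following conditions are to hold for all ordered pairs of adjacent agents
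$i,j$, all $a\in L_i^*$ and all $b,d\in L_j^*$. The first three are GPQ's.

\axiom{\C1}{Galois}{$\Tp_{ij}a\le b$ if and only if $a\le\Tm_{ji}b$.}
\axiom{\C2}{Approximation}{$\Tm_{ij}a\le\Tp_{ij}a$.}
\axiom{\C3}{Restricted Duality}{(Boolean setting.) If $a\neq\ast$ and
$\Tp_{ij}a\ne\ast$, then $\Tm_{ij}(\neg a)=\neg\Tp_{ij}a\wedge\Tm_{ij}t_i$.}

Under \C1 we write $a\imp b$ for $\Tp_{ij}a\le b$, whenever $i\sim j$. Being
adjoints, outer translations preserve joins and inner translations preserve
meets, empty ones included. In particular, both are monotone.

Without negation, \C3 cannot be stated. We use two substitutes.

\axiom{\C4}{Cases}{If $a\imp b\vee d$ and $a\wedge\Tp_{ji}d\imp b$, then
$a\imp b$.}

Suppose $j$ hears $a$ and concludes that $b$ or $d$ holds. She hands the case $d$
back to $i$, who finds that, together with $a$, it also leads to $b$. Then \C4
asks that $b$ was already implied by the translation of $a$.

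\axiom{\C5}{Modularity}{$\Tp_{ij}a\wedge b\le\Tp_{ij}(a\wedge\Tp_{ji}b)$.}

This says that a listener who knows $b$ learns nothing extra by first reporting
it to the speaker.

\section{Cross Language Arguments}\label{sec:arg}

A \emph{claim} $P\rhd Q$ is a pair of finite subsets of $\bigcup_iL_i^*$. It is
read: if all of $P$ holds, then some member of $Q$ does. Agent $k$
\emph{verifies} the claim if
\[
\bigwedge\{\Tp_{ik}a: i\sim k,\ a\in P\cap L_i^*\}\ \le\
\bigvee\{\Tm_{jk}b: j\sim k,\ b\in Q\cap L_j^*\},
\]
where the empty meet is $\ast$ and the empty join is $f_k$. Thus $k$ reads the
premises broadly, reads the conclusions narrowly, and ignores what she cannot
translate.

An \emph{argument} is a finite tree of claims. Each leaf is verified by some
agent. Each other node, called a \emph{step}, follows from its children by one of
two rules:
\begin{itemize}
\item \emph{Cut.} From $P,c\rhd Q$ and $P\rhd Q,c$, infer $P\rhd Q$.
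\item \emph{Conditional} (Heyting setting only). For $a,b\in L_k$, from
$P\rhd t_k$ and $P,a\rhd b$, infer $P\rhd Q,a\to b$.
\end{itemize}
By induction, enlarging either side of a claim does not increase the number of
steps needed for it. For each $m\ge0$ we have an axiom.

\axiom{$\A m$}{Closure}{Let $i\sim j$, $a\in L_i^*$ and $b\in L_j^*$. If
$a\rhd b$ has an argument of at most $m$ steps, then $\Tp_{ij}a\le b$.}

Our three traders violate $\A0$: trader 2 verifies $h_1\rhd h_3$, although
$h_1\nimp h_3$.

Read from the root upward, each step introduces at most three statements. So on a
finite network an argument of $m$ steps has one of finitely many shapes, and
$\A m$ is a finite list of universally quantified implications between
inequalities.

\section{Joint State-Spaces}\label{sec:joint}

\subsection{Representation}

\begin{definition}\label{def:joint}
A \textbf{joint state-space} is a preordered set $\Omega$ with injective maps
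$v_i$ from $L_i$ to the up-sets of $\Omega$ that send $\wedge,\vee,f_i$ to
$\cap,\cup,\varnothing$. In the Heyting setting we also require
\begin{equation}\label{eq:heyting}
v_i(a\to b)=\{\omega\in v_i(t_i):\text{ every $\omega'\ge\omega$ in $v_i(a)$ is
in $v_i(b)$}\}.
\end{equation}
It \textbf{represents} a system if all translations fix $\ast$ and, for adjacent
$i,j$ and $a\in L_i$:
\begin{itemize}
\item $\Tm_{ij}a$ is the greatest $b\in L_j$ with $v_j(b)\subseteq v_i(a)$;
\item $\Tp_{ij}a$ is the least $b\in L_j$ with $v_i(a)\subseteq v_j(b)$, or
$\ast$ if no $b\in L_j$ satisfies this inclusion.
\end{itemize}
\end{definition}

Outside the Heyting setting the preorder plays no role and may be taken to be
equality. For Boolean languages, $v_i(\neg a)=v_i(t_i)\setminus v_i(a)$ holds
automatically, and representability is the condition in GPQ's theorem. Equation
\eqref{eq:heyting} is Kripke's clause for the conditional, taken relative to the
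agent's awareness $v_i(t_i)$ just as GPQ's negation is.

\subsection{Existence}

\begin{theorem}\label{thm:general}
In each of the three settings and on every network, a system is representable if
and only if it satisfies \C1 and $\A m$ for all $m\ge0$.
\end{theorem}

If the network has no cycles, and in particular if there are two agents, the list
can be shortened to three axioms.

\begin{theorem}\label{thm:forest}
Let $G$ be a forest.
\begin{enumerate}
\item[(i)] A distributive system is representable if and only if it satisfies
\C1, \C2 and \C4.
\item[(ii)] A Boolean system is representable if and only if it satisfies \C1,
\C2 and \C3.
\item[(iii)] A coarse Heyting system is representable if and only if it satisfies
\C1, \C2 and \C5.
\end{enumerate}
\end{theorem}

For a single edge, (ii) is GPQ's characterization without completeness. Boolean
languages also tolerate some cycles.

\begin{theorem}\label{thm:four}
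For $1\le n\le4$, a Boolean system on $K_n$ is representable if and only if it
satisfies \C1 and $\A{n-1}$.
\end{theorem}

\section{When Finitely Many Axioms Suffice}\label{sec:finite}

Fix a finite network. A system is a first-order structure with one sort $L_i^*$
for each agent, the lattice operations, the constants $f_i,t_i,\ast$, and the
translations. Negation and the conditional are definable when they exist. All the
axioms above are first-order sentences. Say that representability is
\emph{finitely axiomatizable} among a class of systems if some first-order
sentence holds in exactly the representable members of the class. The sentence
may have any pattern of quantifiers.

Call a connected graph \emph{tangled} if it has an edge and a cycle with no
vertex in common, and it remains connected whenever the two ends of an edge are
deleted. For example, $K_5$ is tangled, and no graph with fewer vertices is.

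\begin{theorem}\label{thm:main}
Let $G$ be a finite network. In each of the six classes below, representability
of systems on $G$ is finitely axiomatizable if and only if $G$ satisfies the
stated condition.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|>{\raggedright\arraybackslash}p{5.4cm}|>{\raggedright\arraybackslash}p{4.8cm}}
 & All systems & Coarse systems\\ \hline
Boolean & No subgraph is a proper subdivision of $K_4$ or $K_{2,3}$
 & No induced subgraph is tangled\\
Distributive & $G$ is a forest & $G$ is a forest\\
Heyting & $G$ has no edges & $G$ is a forest
\end{tabular}
\end{center}
If the condition holds, \C1 and a single $\A m$ suffice. If it fails, no sentence
works even among the members of the class with complete languages, and for every
$m$ some member with finite languages satisfies \C1 and $\A m$ without being
representable.
\end{theorem}

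The table in the introduction is the case $G=K_n$.

The Boolean threshold has a short explanation. A failed implication between two
agents calls for a state that shows the failure. Once their two descriptions of
that state are fixed, the other agents must find descriptions that fit. If those
agents form a forest, they can do so one after another. In a group of five they
form a triangle, which can encode the demands $x=y$, $y=z$ and $z\neq x$ on a set
$S$. For finite $S$ these demands cannot be met. For infinite $S$ a state may
describe a generic member of $S$, different from each named one, and the
translations cannot tell that this member fails to differ from itself. No
first-order sentence separates the two situations.

Restricted awareness changes the Boolean classification as well. Take $K_4$ and
join a fifth agent to two of its vertices. This network satisfies the condition
for coarse systems but not the one for all systems.

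\section{Literature}\label{sec:lit}

The model and \C1--\C3 are due to GPQ \cite{GPQ}. Heifetz, Meier and Schipper
\cite{HMS} treat many agents, but take a lattice of state-spaces and the
projections between them as given.

For two agents, the algebraic background is J\'onsson and Tarski's theory of
conjugate operators \cite{JT}. It essentially contains the coarse Boolean case,
without completeness, and \C5 is the familiar modular inequality for conjugates.
Dzik, J\"arvinen and Kondo \cite{DJK} represent a distributive lattice with one
Galois connection by rough approximations. Here two connections, running in
opposite directions, must be represented on the same set. Axiom \C4 is a form of
Gentzen's cut rule; see Abbadini and Jung \cite{AJ} for the link between such
rules and distributivity. Theorem~\ref{thm:general} adapts the standard
completeness proofs for entailment relations (Scott \cite{Scott}; Cederquist and
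Coquand \cite{CC}) and for Kripke semantics, and we claim no novelty for its
method.

That pairwise agreement implies global agreement in the absence of cycles is a
classical theme, in probability \cite{Vor} and in database theory \cite{BFMY}.
Milovich \cite{Mil} studies when more than two overlapping Boolean algebras have
a common extension. For finite, coarse Boolean systems, representability amounts
to minimality of a constraint network in the sense of Montanari \cite{Mon}: each
permitted pair extends to a solution. Gottlob \cite{Got} studies the
computational complexity of such networks.

The closest precedent for Theorem~\ref{thm:main} is in modal logic. Building on
Hughes \cite{Hug}, Hodkinson and Venema \cite{HV}, and Kikot and Zolin \cite{KZ},
Kikot \cite{Kik} considers frame conditions saying that every point is the root
of a given minimal diagram. He proves that the resulting logic is finitely
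axiomatizable exactly when every cycle of the diagram passes through the root. We
take two ideas from this line of work: that the harmful cycles are those avoiding
the given points, and that inequality becomes reflexive at a nonprincipal
ultrafilter. Our problem imposes an extension condition at every edge at once,
and the answer differs. For instance, an outerplanar network may have many cycles
avoiding a given edge and still admit a finite axiomatization. Restricted
awareness and non-Boolean languages move the boundary again.

\section{Concluding Comments}

A joint state-space exists when the translations already contain everything the
agents could establish about them by reasoning together. This holds for any group
and does not depend on completeness or classical negation. What does depend on
the network and the logic is whether a bounded amount of reasoning is enough.

The negative results concern axioms that apply to finite and infinite languages
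alike, as GPQ's do. For finite Boolean or distributive languages on a fixed
network, one can always enumerate the candidate states (Lemma~\ref{lem:witness}).
Even there, Theorem~\ref{thm:main} shows that outside the listed networks the
argument needed to expose a fault can be arbitrarily long. We have not determined
the least sufficient $m$ for the listed networks.

\section{Proofs}\label{sec:proofs}

\subsection{Lemmas}

\begin{lemma}\label{lem:normal}
A system is representable if and only if there are a preordered set $\Omega$ and
bounded lattice homomorphisms $v_i$ from $L_i^*$ to its up-sets, satisfying
\eqref{eq:heyting} in the Heyting setting, such that for all $i\sim j$,
$a\in L_i^*$ and $b\in L_j^*$,
\begin{equation}\label{eq:rep}
v_i(a)\subseteq v_j(b)\iff\Tp_{ij}a\le b\iff a\le\Tm_{ji}b.
\end{equation}
\end{lemma}

\begin{proof}
Given a representation, add a state that is incomparable with the others and lies
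in no event, and put $v_i(\ast)=\Omega$. For $a,b\ne\ast$, \eqref{eq:rep}
restates Definition~\ref{def:joint}. If $b=\ast$, all three conditions hold, and
if $a=\ast\ne b$, none does. Conversely, \eqref{eq:rep} with $i=j$ makes $v_i$
injective, so only $\ast$ is sent to $\Omega$. The case $i\ne j$ then gives
Definition~\ref{def:joint}.
\end{proof}

We always take representations in this form, and drop the subscript on $v$. They
satisfy \C1 and $v(\Tm_{ij}a)\subseteq v(a)\subseteq v(\Tp_{ij}a)$.

Let $X_i$ be the set of prime filters of $L_i^*$, and let
$[a]=\{x\in X_i:a\in x\}$. One prime filter is $\bot=\{\ast\}$, which describes a
state outside the agent's awareness. We use two standard facts \cite{DP}. A
filter disjoint from an ideal extends to a prime filter disjoint from it. The
sets $[a]\setminus[b]$ form a clopen base of a compact Hausdorff topology on
$X_i$.

Assume \C1. For adjacent $i,j$, let $W_{ij}$ be the closed set of
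\emph{compatible} pairs $(x,y)\in X_i\times X_j$, those with
$\Tp_{ij}[x]\subseteq y$ and $\Tp_{ji}[y]\subseteq x$. Since
$\Tp_{ji}\Tm_{ij}c\le c$ and $d\le\Tm_{ij}\Tp_{ji}d$, compatibility is equivalent
to
\begin{equation}\label{eq:compat}
\Tp_{ij}a\in y\ \text{ for all }a\in x,\qquad
\Tm_{ij}c\notin y\ \text{ for all }c\in L_i^*\setminus x.
\end{equation}
Let $W(G)\subseteq\prod_iX_i$ be the closed set of \emph{profiles}, the tuples
that are compatible along every edge. A pair or profile \emph{witnesses}
$a\nimp b$, for $a\in L_i^*$ and $b\in L_j^*$, if $a\in x_i$ and $b\notin x_j$.

\begin{lemma}\label{lem:witness}
A distributive or Boolean system satisfying \C1 is representable if and only if
every non-implication $a\nimp b$, with $i\sim j$, is witnessed in $W(G)$. In that
case $v(a)=\{x\in W(G):a\in x_i\}$ is a representation, and $W(G)$ projects onto
every $X_i$.
\end{lemma}

\begin{proof}
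A state $\omega$ of a representation gives the profile
$x_i=\{a\in L_i^*:\omega\in v(a)\}$, so witnesses exist by \eqref{eq:rep}.
Conversely, compatibility and the witnesses give \eqref{eq:rep} for the stated
$v$. The projection to $X_i$ is closed, and it is dense by the case $i=j$.
\end{proof}

\begin{lemma}\label{lem:extremal}
Assume \C1. Let $i,j$ be adjacent and $a_0\nimp b_0$, with $a_0\in L_i^*$ and
$b_0\in L_j^*$. There are $x\in X_i$ and $y\in X_j$ with $a_0\in x$ and
$b_0\notin y$ such that:
\begin{enumerate}
\item[(a)] $a\nimp b$ for all $a\in x$ and $b\in L_j^*\setminus y$;
\item[(b)] for all $c\in L_i^*\setminus x$ and $d\in y$, there are $a\in x$ and
$b\in L_j^*\setminus y$ with
\begin{equation}\label{eq:test}
a\wedge c\imp b\qquad\text{and}\qquad a\imp b\vee d.
\end{equation}
\end{enumerate}
If \C4 holds, then $(x,y)\in W_{ij}$.
\end{lemma}

\begin{proof}
By Zorn's lemma, take a maximal pair consisting of a filter $x\ni a_0$ of $L_i^*$
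and an ideal $J\ni b_0$ of $L_j^*$ such that no member of $x$ implies a member of
$J$. Put $y=L_j^*\setminus J$, so that (a) holds. By maximality, each of the two
implications in \eqref{eq:test} holds for some $a\in x$ and $b\in J$. Both
persist when $a$ decreases and $b$ increases, so one pair $a,b$ serves any
finitely many $c$ and $d$. This gives (b).

We have $f_i\notin x$ because $f_i\imp b_0$. If $c,c'\notin x$, then
$a\wedge(c\vee c')\imp b$ for suitable $a,b$, so $c\vee c'\notin x$. Thus $x$ is
prime. Dually $J$ is a prime ideal, so $y\in X_j$.

By (a), $\Tp_{ij}[x]\subseteq y$. If $d\in y$ and $c=\Tp_{ji}d\notin x$, then
\eqref{eq:test} and \C4 give $a\imp b$, contrary to (a).
\end{proof}

\subsection{The representation theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In a representation, call $P\rhd Q$ valid if
$\bigcap_{a\in P}v(a)\subseteq\bigcup_{b\in Q}v(b)$. Verified claims are valid,
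and cut preserves validity. So does the conditional rule, by \eqref{eq:heyting}
and because $\bigcap_{a\in P}v(a)$ is an up-set. Hence \eqref{eq:rep} gives every
$\A m$.

For the converse, call a pair $(P,Q)$ of arbitrary sets of statements \emph{open}
if no claim $P_0\rhd Q_0$ with $P_0\subseteq P$ and $Q_0\subseteq Q$ has an
argument. By Zorn's lemma, every open pair extends to a maximal one. The two
sides of a maximal open pair are disjoint, since $a\rhd a$ is verified, and by
cut they cover all statements. Let $\Omega$ be the set of left sides of maximal
open pairs, ordered by inclusion, and let $v(a)=\{P\in\Omega:a\in P\}$.

Agent $i$ verifies every claim within $L_i^*$ that is true in that lattice. Hence
$P\cap L_i^*$ is a prime filter for $P\in\Omega$, and $v$ is a bounded lattice
homomorphism on $L_i^*$. If $\Tp_{ij}a\le b$, then $j$ verifies $a\rhd b$, so
$v(a)\subseteq v(b)$. Otherwise the axioms $\A m$ make $(\{a\},\{b\})$ open, so
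$v(a)\not\subseteq v(b)$. With \C1 this proves \eqref{eq:rep}.

In the Heyting setting let $a,b\in L_i$. The inclusion $\subseteq$ in
\eqref{eq:heyting} follows from $a\to b\le t_i$ and $a\wedge(a\to b)\le b$. Now
suppose $t_i\in P\in\Omega$ and $a\to b\notin P$. Then $(P\cup\{a\},\{b\})$ is
open. Otherwise $P_0,a\rhd b$ has an argument for some finite $P_0\subseteq P$
containing $t_i$, and the conditional rule gives one for $P_0\rhd a\to b$. So
some $P'\supseteq P$ in $\Omega$ contains $a$ and omits $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
\emph{Necessity.} A representation gives \C1 and \C2 at once, and \C4 because
$v(d)\subseteq v(\Tp_{ji}d)$.

For \C3, let $v(a)\subseteq v(t_j)$ and $b\in L_j$. Then $v(b)\subseteq v(\neg a)$
if and only if $v(b)\subseteq v(t_i)$ and $v(a)\subseteq v(\neg b)$. This in turn
says $b\le\Tm_{ij}t_i\wedge\neg\Tp_{ij}a$.

For \C5, put $d=\Tp_{ij}(a\wedge\Tp_{ji}b)$, so that
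$v(a)\cap v(b)\subseteq v(d)$. If $a$ or $b$ is $\ast$, this gives \C5 directly.
Otherwise coarseness gives $d\in L_j$ and $v(a)\subseteq v(t_j)$. As $v(a)$ is an
up-set, \eqref{eq:heyting} gives $v(a)\subseteq v(b\to d)$, that is,
$\Tp_{ij}a\wedge b\le d$.

\step{Sufficiency in (i).} Every $x\in X_i$ is compatible with some $y\in X_j$.
If not, \eqref{eq:compat}, monotonicity and the prime filter theorem give
$a\in x$ and $c\notin x$ with $b:=\Tp_{ij}a\le\Tm_{ij}c$. Then \C1 and \C2 give
$a\le\Tm_{ji}b\le\Tp_{ji}b\le c$, a contradiction.

Working outward through the forest, we can therefore extend any single prime
filter, or any compatible pair, to a profile. The prime filter theorem (for
$i=j$) and Lemma~\ref{lem:extremal} (for $i\ne j$) now supply the witnesses for
Lemma~\ref{lem:witness}.

\step{Sufficiency in (ii).} We derive \C4. Assume its premises and put
$c=\Tp_{ji}d$. If $b$ or $c$ is $\ast$, there is nothing to prove. By \C1 and
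\C2, outer translations fix $\ast$. So in the remaining case $d\ne\ast$,
$a\imp t_j$ and $a\ne\ast$. By \C3,
\[
a\wedge\neg c\le\Tm_{ji}t_j\wedge\neg\Tp_{ji}d=\Tm_{ji}(\neg d).
\]
Thus $a\wedge\neg c$ implies both $\neg d$ and $b\vee d$, and hence $b$. Since
$a\wedge c\imp b$ as well, $a\imp b$.

\step{Sufficiency in (iii).} Under the premises of \C4, axiom \C5 gives
\[
\Tp_{ij}a\le b\vee(\Tp_{ij}a\wedge d)\le b\vee\Tp_{ij}(a\wedge\Tp_{ji}d)\le b.
\]
So by (i), $W(G)$ satisfies \eqref{eq:rep}. Order it by coordinatewise inclusion.

We claim that if $(x,y)\in W_{ij}$ and $y\subseteq y'\in X_j$, then
$(x',y')\in W_{ij}$ for some $x'\supseteq x$. If not, \eqref{eq:compat} and the
prime filter theorem give $a\in x$, $b\in y'$ and $d\notin y'$ with
$a\wedge\Tp_{ji}b\le\Tm_{ji}d$. By \C1 and \C5, $\Tp_{ij}a\wedge b\le d$. The
left side belongs to $y'$, a contradiction.

Working outward again, any enlargement of one coordinate of a profile extends to
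an enlargement of the profile. If $t_j\in x_j$ and $a\to b\notin x_j$, where
$a,b\in L_j$, then some prime filter contains $x_j\cup\{a\}$ and omits $b$. This
gives $\supseteq$ in \eqref{eq:heyting}, and $\subseteq$ is as before.
\end{proof}

Consider now a Boolean system satisfying \C1--\C3. By Theorem~\ref{thm:forest},
its restriction to each edge is representable. The clopen subsets of $X_i$ are
the sets $[a]$ and $[a]\cup\{\bot\}$ with $a\in L_i$. For an edge $ij$ put
\[
U_{ij}=[\neg\Tm_{ji}t_j],\qquad N_{ij}=U_{ij}\times U_{ji},\qquad
R_{ij}=W_{ij}\setminus N_{ij}.
\]
For $x\ne\bot$, we have $x\in U_{ij}$ if and only if $\Tp_{ij}a=\ast$ for all
$a\in x$, if and only if $(x,\bot)\in W_{ij}$. Hence $N_{ij}\subseteq W_{ij}$.
The constant tuple $\bot$ is a profile. In a coarse system $N_{ij}$ is empty.

\begin{lemma}\label{lem:edge}
Let a Boolean system satisfy \C1--\C3.
\begin{enumerate}
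\item[(a)] Let $ij$ be an edge, $a\in L_i$ and $b\in L_j$. Then $W_{ij}$ meets
$[a]\times\{\bot\}$ if and only if $\Tp_{ij}a=\ast$. It meets $[a]\times[b]$ if
and only if $\Tp_{ij}a\wedge b\ne f_j$ and $\Tp_{ji}b\wedge a\ne f_i$.
\item[(b)] The system is representable if and only if, for every edge $ij$, every
pair in $R_{ij}$ extends to a profile.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Tp_{ij}a=\ast$ exactly when $a\not\le\Tm_{ji}t_j$, that is, when
$[a]$ meets $U_{ij}$. This proves the first statement. The conditions in the
second are clearly necessary, so assume them. If $\Tp_{ij}a\ne\ast$, then
$a\nimp\neg b$. A witness $(x,y)\in W_{ij}$ has $y\ne\bot$, and so $b\in y$. The
case $\Tp_{ji}b\ne\ast$ is symmetric. If both translations are $\ast$, then
$N_{ij}$ meets $[a]\times[b]$.

(b) Suppose the system is representable and $(x,y)\in R_{ij}$. The pair
$(\bot,\bot)$ extends. For the others it suffices to meet each neighborhood of
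$(x,y)$, since the projection of $W(G)$ is closed. Up to symmetry there are two
cases. If $y=\bot\ne x$, then $a\nimp t_j$ for each $a\in x\cap L_i$, and a
witnessing profile projects into $[a]\times\{\bot\}$. If $x,y\ne\bot$ and
$x\notin U_{ij}$, take any $a\in x$ below $\Tm_{ji}t_j$ and any $b\in y\cap L_j$.
Then $a\nimp\neg b$, and a witnessing profile projects into $[a]\times[b]$.

Conversely, let $j$ be adjacent to $i$. Each non-implication within $L_i^*$, or
from $L_i^*$ to $L_j^*$, has a witness $(x,y)\in W_{ij}$. If this lies in
$N_{ij}$, then $(x,\bot)\in R_{ij}$ is also a witness. So some witness extends to
a profile. For an isolated agent, any prime filter extends by putting $\bot$
elsewhere. Apply Lemma~\ref{lem:witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Necessity follows from Theorem~\ref{thm:general}, and the case $n=1$ from
Theorem~\ref{thm:forest}. Let $n\ge2$. Agent $i$ verifies
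$\Tm_{ij}a\rhd\Tp_{ij}a$, so $\A0$ gives \C2. Under the premises of \C4, $j$
verifies $a\rhd b,d$ and $i$ verifies $a,d\rhd b$, so $\A1$ gives \C4. Hence
every edge is representable and \C3 holds. This settles $n=2$.

For $n=3,4$ we produce witnesses. Consider first $a\not\le a'$ in $L_i^*$. If
$a=\ast$, use the constant profile $\bot$. Otherwise $a\wedge\neg a'\nimp f_j$
for $j\ne i$, and a witness for this will do. So it suffices to treat
$a_0\nimp b_0$ with $i\ne j$. Take the compatible pair $(x,y)$ of
Lemma~\ref{lem:extremal}. We extend it to a profile.

A \emph{test} is a quadruple $a\in x$, $b\in L_j^*\setminus y$,
$c\in L_i^*\setminus x$, $d\in y$ satisfying \eqref{eq:test}. For a test, $j$
verifies $a\rhd b,c,d$ and $i$ verifies $a,c\rhd b$. Cuts on $d$ and $c$
therefore turn any argument for $a,d\rhd b,c$ into one for $a\rhd b$ with two
more steps. By $\A{n-1}$ and Lemma~\ref{lem:extremal}(a),
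\begin{equation}\label{eq:noarg}
a,d\rhd b,c\quad\text{has no argument of at most $n-3$ steps.}
\end{equation}
For $k\notin\{i,j\}$ put
\[
p_k=\Tp_{ik}a\wedge\Tp_{jk}d,\qquad q_k=\Tm_{ik}c\vee\Tm_{jk}b,\qquad
B_k=[p_k]\setminus[q_k].
\]
By \eqref{eq:noarg}, $B_k\ne\varnothing$, and in particular $q_k\ne\ast$. Given
finitely many quadruples as above, whether or not they satisfy \eqref{eq:test},
Lemma~\ref{lem:extremal}(b) provides a test with smaller $a,d$ and larger $b,c$.
So the closed sets $B_k$ are directed downward as the test varies. By
\eqref{eq:compat}, each point of their intersection is compatible with both $x$
and $y$. Compactness settles $n=3$.

Let $n=4$, with remaining agents $k,l$. By compactness it suffices to show that
$W_{kl}$ meets $B_k\times B_l$ for each test. If $p_k=p_l=\ast$, use
$(\bot,\bot)$. Otherwise, say $p_k\ne\ast$. Put $e_k=p_k\wedge\neg q_k$, so that
$B_k=[e_k]$. Agent $k$ verifies $a,d\rhd b,c,e_k$. By \eqref{eq:noarg}, agent $l$
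does not verify $a,d,e_k\rhd b,c$. That is,
\[
p_l\wedge\Tp_{kl}e_k\not\le q_l.
\]
If $p_l=\ast$, this says $e_k\nimp q_l$, and any witness in $W_{kl}$ lies in
$B_k\times B_l$. If $p_l\ne\ast$, define $e_l$ in the same way. Then
$\Tp_{kl}e_k\wedge e_l\ne f_l$, and symmetrically $\Tp_{lk}e_l\wedge e_k\ne f_k$.
Lemma~\ref{lem:edge}(a) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the conditions are sufficient}

Theorem~\ref{thm:forest} covers the distributive and Heyting rows, since a system
without edges is coarse. Each of the six classes is defined by first-order
axioms, and $\A{m+1}$ implies $\A m$. So once some sentence characterizes
representability, Theorem~\ref{thm:general} and first-order compactness show that
\C1 and one $\A m$ do. It remains to find a sentence in the Boolean row. We may
include \C1--\C3 in it, and assume them throughout this subsection.

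A \emph{box} is a product of clopen sets. Our description of the clopen sets lets
first-order formulas quantify over boxes. Suppose each system is assigned a
closed subset $K$ of a fixed finite product of the spaces $X_i$, repetitions
allowed. Call $K$ \emph{definable} if a single formula says which boxes it meets.

By Lemma~\ref{lem:edge}(a), $W_{ij}$ is definable. So is $R_{ij}$, as the
complement of $N_{ij}$ is a union of two boxes. Definability is preserved by
finite unions, products, projections, and intersection with $N_{ij}$. An
inclusion $K\subseteq K'$ between definable sets is a first-order sentence: every
box that meets $K$ meets $K'$.

\begin{lemma}\label{lem:glue}
If $K\subseteq Y\times X_k$ and $K'\subseteq X_k\times Y'$ are definable, then so
is $\{(y,x,y'):(y,x)\in K,\ (x,y')\in K'\}$. In particular, compositions of
definable binary relations are definable.
\end{lemma}

\begin{proof}
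The set misses the box $B\times E\times B'$ exactly when $K\cap(B\times E)$ and
$K'\cap(E\times B')$ have disjoint projections to $X_k$. Disjoint closed subsets
of $X_k$ are separated by a clopen set. So this happens exactly when, for some
clopen $E_0\subseteq E$, the set $K$ misses $B\times E_0$ and $K'$ misses
$(E\setminus E_0)\times B'$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Representability of Boolean systems on a finite $G$ is finitely axiomatizable if
\textup{(a)} every edge of $G$ shares a vertex with every cycle, or \textup{(b)}
$G$ is $2$-connected and outerplanar.
\end{lemma}

\begin{proof}
In both cases we express the condition of Lemma~\ref{lem:edge}(b).

(a) Fix an edge $ij$. Start with the forest $G-\{i,j\}$. For each edge from one
of its vertices to $i$ or $j$, attach a new leaf that is a copy of $i$ or $j$,
respectively. The result is a forest, so its set $K$ of profiles is definable by
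Lemma~\ref{lem:glue}. Consider the following sentence: whenever $R_{ij}$ meets a
box $B\times B'$, some member of $K$ has all copies of $i$ in $B$ and all copies
of $j$ in $B'$. It holds if every pair in $R_{ij}$ extends. Conversely, if it
holds and $(x,y)\in R_{ij}$, compactness gives a member of $K$ with all copies of
$i$ equal to $x$ and all copies of $j$ equal to $y$. This is the required
extension.

(b) Draw $G$ as a polygon with noncrossing chords. Let $e$ be an edge of an inner
face $F$. Let $G_{e,F}$ be the part of $G$ on the side of $e$ containing $F$,
including the ends of $e$ but not the edge $e$ itself. Let $D_{e,F}$ be the
projection of $W(G_{e,F})$ to the ends of $e$. The two sides of a chord share
only its ends. So the system is representable if and only if
\begin{equation}\label{eq:sides}
R_e\subseteq D_{e,F}\quad\text{for all pairs }(e,F).
\end{equation}
The relation $D_{e,F}$ is a composition with one factor for each other edge $g$
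of $F$, taken in order and suitably oriented. The factor is $W_g$ if $g$ lies on
no other inner face. It is $W_g\cap D_{g,F'}$ if $g$ lies on another inner face
$F'$, and then $G_{g,F'}$ is smaller than $G_{e,F}$.

Define $D'_{e,F}$ by the same recursion, but with factors
$R_g\cup(N_g\cap D'_{g,F'})$ in the second case. These relations are definable by
Lemma~\ref{lem:glue}. Now $W_g\cap D=R_g\cup(N_g\cap D)$ whenever
$R_g\subseteq D$. So if \eqref{eq:sides} holds for either of the families $D$ and
$D'$, induction shows that the two families coincide. Hence \eqref{eq:sides} is
equivalent to its version for $D'$, which is a first-order sentence.
\end{proof}

Recall that the \emph{blocks} of a graph are its maximal connected subgraphs
without a cut vertex.

\begin{lemma}\label{lem:graph}
If a finite graph contains no proper subdivision of $K_4$ or $K_{2,3}$, then each
of its blocks is outerplanar or is one of $K_4$, $K_{2,n}$, $K_{1,1,n}$.
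\end{lemma}

\begin{proof}
A graph is outerplanar if and only if it contains no subdivision of $K_4$ or
$K_{2,3}$ \cite{CH}. Let $H$ be a block that is not outerplanar; it is
$2$-connected. By Menger's theorem, if $V$ is a set of at least two of its
vertices, every vertex outside $V$ lies on an \emph{ear}: a path with distinct
ends in $V$ and interior outside $V$.

If $H$ contains a subdivision of $K_4$, this must be $K_4$ itself. An ear through
a fifth vertex could replace one of its edges, giving a proper subdivision. So
$H=K_4$.

Otherwise $H$ contains $K_{2,3}$. Let $p,q$ form its smaller side, let $M$ be the
set of all their common neighbors, and let $V=M\cup\{p,q\}$. An edge or an ear
joining two members of $M$ would give a subdivision of $K_4$. Any other ear
through a vertex outside $V$ gives a path from $p$ to $q$ of length at least
three that uses at most one member of $M$. With two other members of $M$, this
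path forms a proper subdivision of $K_{2,3}$. So $H$ is $K_{2,n}$ or $K_{1,1,n}$.
\end{proof}

\step{All Boolean systems.} Suppose $G$ is the union of two graphs with at most
one common vertex, and the system is representable on both. By the last statement
of Lemma~\ref{lem:witness}, every profile on either graph extends to $G$. So the
system is representable on $G$. It follows that a system is representable if and
only if it is so on every block. In $K_4$, $K_{2,n}$, $K_{1,1,n}$ and graphs with
at most two vertices, every edge shares a vertex with every cycle. Lemmas
\ref{lem:graph} and~\ref{lem:pieces} now give the required sentence.

\step{Coarse Boolean systems.} Suppose no induced subgraph of $G$ is tangled, and
use induction on the number of vertices. If $G$ is disconnected, argue as above.
If $G-\{i,j\}$ is disconnected for some edge $ij$, then $G$ is the union of two
smaller induced subgraphs that meet exactly in this edge. Suppose the system is
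representable on both. As $R_{ij}=W_{ij}$, Lemma~\ref{lem:edge}(b) extends every
profile on either subgraph to $G$. So the conjunction of the two sentences works.
In the remaining case, since $G$ is not tangled, every edge shares a vertex with
every cycle, and Lemma~\ref{lem:pieces}(a) applies. \qed

\subsection{Proof of Theorem~\ref{thm:main}: the conditions are necessary}

For each network violating the relevant condition, we build systems
$\mathbb T(S)$ with complete languages, indexed by sets $S$ with at least two
elements. For finite $S$ the languages are finite and the system is not
representable, whereas $\mathbb T(\mathbb N)$ is representable.

\paragraph{Tables.}
Agent $k$ receives a poset $Z_k$ consisting of finitely many constants and at
most two copies, $S$ and $\hat S$, of the index set. The only strict comparisons
among elements of the copies are $s<\hat s$. Each constant lies either below all
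of these elements or is incomparable with all of them. The language $L_k$ is the
complete Heyting algebra of up-sets of $Z_k$, which is Boolean if $Z_k$ is
unordered. Let $Z_k^\bot$ be $Z_k$ with a new least element $\bot$. We identify
$L_k^*$ with the up-sets of $Z_k^\bot$.

A \emph{table} is a set of rows $z\in\prod_kZ_k^\bot$, in which some entries may
be left blank. The row $(\bot,\dots,\bot)$ is always included. In a displayed
row, $s$ and $u$ range over all \emph{distinct} elements of $S$. Writing $\up$
for upward closure, put
\[
\Tp_{kl}a=\up\{z_l: z\text{ is a row, $z_k\in a$, and $z_l$ is not blank}\}.
\]
This map preserves unions. Let $\Tm_{lk}$ be its right adjoint, so that \C1
holds.

\begin{lemma}\label{lem:transfer}
For each family below, every first-order sentence true in $\mathbb T(\mathbb N)$
is true in $\mathbb T(S)$ for all sufficiently large finite $S$.
\end{lemma}

\begin{proof}
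An element of $L_k^*$ is coded by finitely many bits and at most two subsets of
$S$. The orders and the rows are described using only equality on $S$. So a
sentence about $\mathbb T(S)$ translates, independently of $S$, into a sentence
about $(2^S,\subseteq)$, with elements of $S$ coded as singletons.

Let the translated sentence have quantifier rank $q$, and let $|S|\ge2^q$. In the
$q$-round Ehrenfeucht--Fra\"iss\'e game on $2^S$ and $2^{\mathbb N}$, the sets
played so far partition $S$ and $\mathbb N$ into corresponding cells. The second
player can ensure that, with $r$ rounds left, corresponding cells either have
equal size or both have at least $2^r$ elements. This strategy wins, so the
sentence has the same truth value in both structures.
\end{proof}

The lemma reduces the theorem to the construction of the families. A sentence
characterizing representability would hold in $\mathbb T(\mathbb N)$, and hence
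in a finite system that is not representable. Likewise \C1 and $\A m$ pass from
$\mathbb T(\mathbb N)$ to all large finite $S$, and so does coarseness when it
holds.

\paragraph{Finite $S$.}
Suppose a table with finite $S$ defines a representable system. The prime filters
of $L_k^*$ correspond to the points of $Z_k^\bot$. So each state $\omega$ has
\emph{values} $z_k\in Z_k^\bot$, with $\omega\in v(a)$ if and only if $z_k\in a$.
We use three facts.
\begin{itemize}
\item Every $y\in Z_k$ is a value at some state, since
$v(\up y)\ne v(\up y\setminus\{y\})$.
\item For adjacent $k,l$, we have $z_l\in\Tp_{kl}(\up z_k)$.
\item In the Heyting setting values increase weakly with the state. If
$\bot\ne z_k\le y$ at $\omega$, then agent $k$ has value $y$ at some
$\omega'\ge\omega$. To see this, apply \eqref{eq:heyting} to
$\up y\to(\up y\setminus\{y\})$.
\end{itemize}

\paragraph{Infinite $S$.}
Let $S=\mathbb N$ and fix a nonprincipal ultrafilter $\mathcal U$ on it. Build
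$\tilde Z_k$ like $Z_k$, but from $S\cup\{\infty\}$. For $a\subseteq Z_k^\bot$,
form $\tilde a$ by adding $\infty$ if $\{s:s\in a\}\in\mathcal U$, and adding
$\hat\infty$ if $\{s:\hat s\in a\}\in\mathcal U$. The map $a\mapsto\tilde a$ is a
Boolean embedding of power sets that commutes with downward closure
$\downarrow$. So it preserves up-sets and the conditional
$a\to b=Z_k\setminus{\downarrow}(a\setminus b)$.

Let $\Omega$ consist of the rows without blanks, together with certain
\emph{generic rows} in $\prod_k\tilde Z_k$. Order it coordinatewise, and put
$v(a)=\{z\in\Omega:z_k\in\tilde a\}$ for $a\in L_k^*$. This is a representation
provided that:
\begin{enumerate}
\item[(P1)] each point of $Z_k$ occurs in column $k$ of $\Omega$, and each row
with blanks can be filled in to give a generic row;
\item[(P2)] for generic $z$ and adjacent $k,l$, if $z_k\in\tilde a$ then
$z_l\in\widetilde{\Tp_{kl}a}$;
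\item[(P3)] in the Heyting setting, if $z\in\Omega$ and $\bot\ne z_k\le y$ in
$\tilde Z_k$, then $z'_k=y$ for some $z'\ge z$ in $\Omega$.
\end{enumerate}
Indeed, if $\Tp_{kl}a\subseteq b$, the definition of $\Tp_{kl}$ and (P2) give
$v(a)\subseteq v(b)$. If not, some row has an entry $z_k\in a$ and an entry
$z_l\notin b$, and by (P1) so does some member of $\Omega$. Condition (P1) also
gives injectivity, and (P3) gives \eqref{eq:heyting}. If $\bot$ appears only in
the constant row, then all the events $v(t_k)$ coincide and the system is coarse.
In each table below, (P1) can be read off directly.

\paragraph{Table 1: two Heyting languages.}
Let $Z_1=S\cup\{r\}$ with $r$ least, and let $Z_2=S$. The rows are $(s,u)$ and
$(\bot,s)$. Thus
\[
\Tp_{12}Z_1=S,\qquad\Tp_{12}\{s\}=S\setminus\{s\},\qquad\Tp_{21}\{s\}=\ast.
\]
For finite $S$, a state with $z_1=r$ has $z_2=s$ for some $s$. Some state above
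it has $z_1=s$, and it still has $z_2=s$. This is impossible.

For $S=\mathbb N$, the generic rows are $(y,\infty)$ for all $y\in\tilde Z_1$.
Every nonempty up-set of $Z_1^\bot$ has an outer translation containing all but
at most one point of $S$. Every nonempty up-set of $Z_2^\bot$ has outer
translation $\ast$. This gives (P2). The only entry that is neither maximal nor
$\bot$ is the $r$ in $(r,\infty)$, and the generic rows give (P3) there.

\paragraph{Table 2: three coarse distributive languages.}
Let $Y=S\cup\hat S\cup\{o\}$, with $o$ incomparable to the other points. Let
$Z_1=\{0<1<2\}$ and $Z_2=Z_3=Y$. The rows are
\[
(0,s,o),\quad(0,o,s),\quad(2,\hat s,s),\quad(2,s,\hat u).
\]
For $l=2,3$ we have $\Tp_{1l}(\up1)=S\cup\hat S$, and
\begin{equation}\label{eq:gadget}
\begin{aligned}
&1\in\Tp_{l1}(\up s), &\qquad&\Tp_{l1}\{\hat s\}=\{2\},\\
&S\cap\Tp_{23}(\up s)=\{s\}, &&S\cap\Tp_{32}(\up s)=S\setminus\{s\}.
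\end{aligned}
\end{equation}
For finite $S$, a state with $z_1=1$ must have $z_2,z_3\in S$. The second line of
\eqref{eq:gadget} then gives both $z_2=z_3$ and $z_2\ne z_3$.

For $S=\mathbb N$, the only generic row is $(1,\infty,\infty)$. The same formulas
give (P2), because the image of a member of $\mathcal U$ under equality or under
inequality is again in $\mathcal U$.

\paragraph{Table 3: three coarse Heyting languages.}
Keep $Z_1$. Let $Z_2=Z_3=Y\cup\{r\}$, with $r$ below $S\cup\hat S$ and
incomparable to $o$. The \emph{cap} of a row replaces its first entry by $2$ and
each entry $s$ by $\hat s$. The rows are $(0,r,r)$, together with
\[
(1,s,o),\quad(1,o,s),\quad(2,\hat s,s),\quad(2,s,\hat u)
\]
and the caps of these four kinds of rows. Then \eqref{eq:gadget} holds again, and
for $l=2,3$,
\[
\Tp_{1l}(\up0)=Z_l,\qquad\Tp_{1l}(\up1)=Y,\qquad\Tp_{l1}Y=\up1.
\]
For finite $S$, a state with $z_1=0$ therefore has $z_2=z_3=r$. Some state above
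it has $z_1=1$. There $z_2$ and $z_3$ lie above $r$, lie in $Y$, and are not in
$\hat S$. So they lie in $S$, and \eqref{eq:gadget} gives the same contradiction.

For $S=\mathbb N$, the generic rows are $(1,\infty,\infty)$ and its cap
$(2,\hat\infty,\hat\infty)$. Condition (P2) holds for the first as before, and
for the second because of the rows $(2,\hat s,\hat s)$. For (P3), every point
above an entry of $(0,r,r)$ appears, in the same column, in a row containing
neither $o$ nor $\bot$. All such rows lie above $(0,r,r)$. In any other row, a
point strictly above an entry other than $\bot$ is the corresponding entry of the
cap.

\paragraph{Tables 4 and 5: Boolean languages with restricted awareness.}
All the $Z_k$ are now unordered, and $Z_1=Z_2=\{0,1\}$.

Table 4 is for the graph with edges $12,13,14,25,34,35,45$, which is $K_4$ with
one edge subdivided once. Let $Z_3=Z_4=S\cup\{o\}$ and $Z_5=S$. Take the rows
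\[
(1,0,s,s,\bot),\quad(0,1,s,o,s),\quad(0,1,o,u,s).
\]
Table 5 is for the graph with edges $12,13,24,35,36,45,46$, which is $K_{2,3}$
with one edge subdivided once. Let $Z_3=\dots=Z_6=S$. Take the rows
\[
(1,0,s,\bot,s,s),\quad(0,1,\bot,s,s,u).
\]
To each table add a copy of each displayed row with its first two entries
replaced by $\bot$. Add also one row that begins $1,1$ and is otherwise blank.

Let $S$ be finite. In both tables $\Tp_{12}\{1\}=\{0,1\}$. Thus
$\{1\}\nimp\{0\}$, and some state has $z_1=z_2=1$. In Table 4, the edges
$13,14,25$ then force $z_3,z_4,z_5\in S$. The maps
$\Tp_{34},\Tp_{53},\Tp_{54}$ force $z_4=z_3$, $z_3=z_5$ and $z_4\ne z_5$. In
Table 5, the edges $13,24$ force $z_3,z_4\in S$. The maps $\Tp_{35},\Tp_{36}$
force $z_5=z_3=z_6$, while $\Tp_{45},\Tp_{46}$ force $z_5=z_4\ne z_6$. Both are
contradictions, and they use only the listed edges.

For $S=\mathbb N$, the generic row is $(1,1,\infty,\dots,\infty)$. We check (P2)
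for \emph{all} ordered pairs of agents. Between agents 1 and 2 it follows from
the row with blanks. For $k\le2<l$, inspection shows that
$\Tp_{kl}\{1\}\supseteq S$, and the copied rows give $\Tp_{lk}\{s\}=\ast$. For
distinct $k,l\ge3$, inspection shows that either $s\in\Tp_{kl}\{s\}$ for all $s$,
or $S\setminus\{s\}\subseteq\Tp_{kl}\{s\}$ for all $s$. (Recall that
$\up\bot=\ast$ contains every point.) Each of these facts gives (P2) for the
pairs concerned.

\paragraph{Larger networks.}
Each of Tables 1--5 comes with a graph $H$: an edge, a triangle, or one of the
two graphs just listed. For finite $S$, the system is not representable on $H$.
For $S=\mathbb N$, it is representable on the complete graph with the same
vertices.

Suppose $G$ contains a subdivision of $H$. Define a map $\pi$ from the vertices
of $G$ to those of $H$ as follows. Branch vertices go to themselves. The interior
vertices of each subdivided edge all go to one of its ends. All other vertices go
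to agent 1. Give agent $k$ the language of $\pi(k)$, and use the translations
from $\pi(k)$ to $\pi(l)$ on the edge $kl$. These are identities if
$\pi(k)=\pi(l)$.

For $S=\mathbb N$ the new system is representable, and it is coarse if the
original is. In any representation, adjacent agents linked by identities assign
the same events. So a representation on $G$ gives one on $H$, and none exists for
finite $S$.

A graph that is not a forest contains a subdivision of a triangle. Every proper
subdivision of $K_4$ or $K_{2,3}$ is a subdivision of the graph of Table 4 or
Table 5. This settles five of the six classes.

\paragraph{Table 6: coarse Boolean languages.}
Let $H$ be a tangled induced subgraph of $G$, with an edge $ij$ disjoint from a
cycle $\Gamma$. Fix an edge $e_0$ of $\Gamma$. The \emph{main values} of a vertex
$k$ of $H$ are the elements of $S$ if $k$ is on $\Gamma$, and the single constant
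$1$ otherwise. The unordered set $Z_k$ consists of the main values and a constant
$o_e$ for each edge $e\ne ij$ of $H$ not containing $k$.

For each edge $e\ne ij$ of $H$, take the rows that have $o_e$ at every vertex
outside $e$ and main values at the two ends of $e$. These two values must be
distinct if $e=e_0$, must be equal if $e$ is another edge of $\Gamma$, and are
arbitrary otherwise. Add one row with $1$ at $i$ and $j$ and blanks elsewhere.

Let $S$ be finite. Since $\{1\}\nimp Z_j\setminus\{1\}$ and
$\Tp_{ij}\{1\}\ne\ast$, some state has $z_i=z_j=1$. As $H$ is connected, none of
its values is $\bot$, and the two values on each edge occur together in some row.
Suppose a vertex has the value $o_e$. Then so does each of its neighbors outside
$e$. Deleting the ends of $e$ leaves $H$ connected, so every vertex outside $e$
has the value $o_e$. But one of $i,j$ is outside $e$. Hence all values are main
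values. Going around $\Gamma$, the values at the ends of $e_0$ are both equal and
distinct, a contradiction.

For $S=\mathbb N$, the generic row has $\infty$ on $\Gamma$ and $1$ elsewhere. On
each edge of $H$, the pairs of main values occurring in rows form the equality
relation, the inequality relation, or the full relation. This gives (P2), and so
a representation on $H$ in which all the $v(t_k)$ equal one event $E$.

Finally, give each agent of $G$ outside $H$ the language $\{f,t\}$. On edges
involving such an agent, let all translations preserve $f$, $t$ and $\ast$. Let
outer translations send every other statement to $t$, and inner translations send
it to $f$. Since $H$ is induced, this defines a system on all of $G$. For
$S=\mathbb N$ it is coarse, and it is represented by sending each new tautology
to $E$. For finite $S$ it is not representable, because its restriction to $H$ is
not. Lemma~\ref{lem:transfer} completes the proof. \qed

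\begin{thebibliography}{99}\small

\bibitem{AJ} M. Abbadini and A. Jung. On the symmetry behind duality.
arXiv:2507.18245, 2025.

\bibitem{BFMY} C. Beeri, R. Fagin, D. Maier and M. Yannakakis. On the
desirability of acyclic database schemes. \emph{Journal of the ACM} 30, 1983.

\bibitem{CC} J. Cederquist and T. Coquand. Entailment relations and distributive
lattices. In \emph{Logic Colloquium '98}, Lecture Notes in Logic 13, 2000.

\bibitem{CH} G. Chartrand and F. Harary. Planar permutation graphs.
\emph{Annales de l'Institut Henri Poincar\'e B} 3, 1967.

\bibitem{DP} B. A. Davey and H. A. Priestley. \emph{Introduction to Lattices and
Order}, second edition. Cambridge University Press, 2002.

\bibitem{DJK} W. Dzik, J. J\"arvinen and M. Kondo. Representing distributive
lattices with Galois connections in terms of rough sets. arXiv:1312.6263, 2013.

\bibitem{Got} G. Gottlob. On minimal constraint networks. \emph{Artificial
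Intelligence} 191--192, 2012.

\bibitem{GPQ} A. Guerdjikova, E. Piermont and J. Quiggin. Do you know what I
mean? A syntactic representation for differential bounded awareness.
arXiv:2506.16901, 2025.

\bibitem{HMS} A. Heifetz, M. Meier and B. C. Schipper. Interactive unawareness.
\emph{Journal of Economic Theory} 130, 2006.

\bibitem{HV} I. Hodkinson and Y. Venema. Canonical varieties with no canonical
axiomatisation. \emph{Transactions of the American Mathematical Society} 357,
2005.

\bibitem{Hug} G. E. Hughes. Every world can see a reflexive world. \emph{Studia
Logica} 49, 1990.

\bibitem{JT} B. J\'onsson and A. Tarski. Boolean algebras with operators, Part I.
\emph{American Journal of Mathematics} 73, 1951.

\bibitem{Kik} S. Kikot. A dichotomy for some elementarily generated modal logics.
\emph{Studia Logica} 103, 2015. arXiv:1406.5700.

\bibitem{KZ} S. Kikot and E. Zolin. Modal definability of first-order formulas
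with free variables and query answering. \emph{Journal of Applied Logic} 11,
2013.

\bibitem{Mil} D. Milovich. Amalgamating many overlapping Boolean algebras.
arXiv:1607.07944, 2016. Later versions are titled \emph{Team games, hypergraph
spaces, and projective Boolean algebras}.

\bibitem{Mon} U. Montanari. Networks of constraints: fundamental properties and
applications to picture processing. \emph{Information Sciences} 7, 1974.

\bibitem{Scott} D. Scott. Completeness and axiomatizability in many-valued logic.
In \emph{Proceedings of the Tarski Symposium}, American Mathematical Society,
1974.

\bibitem{Vor} N. N. Vorob'ev. Consistent families of measures and their
extensions. \emph{Theory of Probability and Its Applications} 7, 1962.

\end{thebibliography}

\end{document}
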